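\documentclass[12pt]{article}
\usepackage{amssymb}

\def\mad{{\cal A}}
\def\poset{{\mathbb P}}
\def\forces{\Vdash}
\def\sent#1{\mbox{``$#1$''}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\large A MAD Q-set in one step}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\par\centerline{Abstract}\par
An infinite family of infinite subsets of $\omega$ is MAD if its members
have pairwise finite intersections and no further infinite set can be
added without losing this property. An uncountable subspace of
$P(\omega)=2^\omega$ is a Q-set if all of its subsets are relatively
$G_\delta$. Miller proved that a MAD family can consistently be a Q-set.
We give a short proof, which uses a single ccc poset of finite sets
ordered by reverse inclusion. There is no iteration, and nothing beyond
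ZFC is assumed of the ground model.
\end{quote}

In this note we give a new proof of the theorem of Miller \cite{miller},
answering a question of Hru\v{s}\'ak, that there may be a MAD family which
is a Q-set. Miller adds a MAD family with the forcing of Hechler
\cite{hechler} and then makes it a Q-set by an iteration of length
$\omega_2$, in the manner of Fleissner and Miller \cite{FM} (see also
Brendle \cite{brendle}). The usual Q-set forcing would destroy
maximality. He therefore designs a new one, whose open sets must avoid
certain sets of finite modifications of the points, and the hard part of
his proof is to show that one bit of a condition can then be changed.

We use ordinary almost disjoint coding instead, which is due to Jensen and
Solovay \cite{JS} and underlies the construction of Q-sets from Martin's
Axiom \cite{MS}. Two changes make the proof short. First, the coding
restricts each member of the family only on the even numbers or only on
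the odd numbers. The other half is left free, so Hechler's original
argument for maximality applies. This was suggested by the way
T\"ornquist \cite{tornquist} splits the members of a MAD family to make
them code reals. Second, we take the list of all possible names, which
serves as bookkeeping in \cite{miller}, and define the whole poset from it
at once, without recursion. The proof assumes only the $\Delta$-system
lemma and the basic theory of ccc forcing, as in Kunen \cite{kunen}.

\begin{theorem}[Miller]
If ZFC is consistent, then so is ZFC together with the statement that some
MAD family is a Q-set as a subspace of $P(\omega)$.
\end{theorem}
\proof
Work in a countable transitive model $M$ of ZFC and put
$\kappa=2^{\omega_1}$. We will add subsets $a_\alpha$ ($\alpha<\omega_1$)
and $b_\xi$ ($\xi<\kappa$) of $\omega$. The $a_\alpha$ will form the MAD
family and the $b_\xi$ will code its subsets. Let $E_\alpha$ be the set of
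even natural numbers if the ordinal $\alpha$ is even, and the set of odd
natural numbers if $\alpha$ is odd.

\begin{center}
The forcing
\end{center}

Define. Regard the $a_\alpha$ and $b_\xi$ for the moment as formal
\emph{letters}. A \emph{sentence} is one of the following, where
$n,m<\omega$:
\begin{enumerate}
\item a \emph{fact} $\sent{n\in a_\alpha}$ or $\sent{n\in b_\xi}$,
\item a \emph{promise} $\sent{a_\alpha\cap a_\beta\subseteq m}$ with
 $\alpha\neq\beta$,
\item a \emph{promise} $\sent{a_\alpha\cap b_\xi\cap E_\alpha\subseteq m}$,
 called an \emph{$(\alpha,\xi)$-promise}.
\end{enumerate}
A promise is \emph{broken} by two facts which put the same $n\geq m$ into
both of its letters, where in case 3 we also require $n\in E_\alpha$. A
set of sentences is \emph{consistent} if none of its promises is broken by
two of its facts.

\bigskip
Let $S$ be the set of all finite sets of sentences. Since
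$|S|=\kappa=\kappa^{\omega_1}$, we can fix a list
$$\langle W^\xi_\alpha:\alpha<\omega_1\rangle\qquad(\xi<\kappa)$$
of all $\omega_1$-sequences of countable (possibly finite or empty)
subsets of $S$. Note that the list is chosen before the poset and does not
refer to it.

\bigskip
Define. $\poset$ is the set of consistent $p\in S$ such that for all
$\alpha$ and $\xi$
$$\mbox{if $p$ contains an $(\alpha,\xi)$-promise, then
$w\subseteq p$ for some $w\in W^\xi_\alpha$.}\eqno(*)$$
The order is $p\leq q$ iff $p\supseteq q$.

\bigskip
Property $(*)$ is preserved by taking finite unions and by adding
sentences of types 1 and 2. So when we apply these operations to
conditions, only consistency has to be checked. In particular, the union
of two compatible conditions is a condition.

\begin{lemma}\label{ccc}
$\poset$ has the countable chain condition.
\end{lemma}
\proof
Given uncountably many conditions, we may assume that the finite sets of
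letters they mention form a $\Delta$-system with root $R$. There are only
countably many finite sets of facts about the letters in $R$, so two of
the conditions, $p$ and $q$, contain the same such facts. Then any fact of
$q$ about a letter mentioned in $p$ is already in $p$, so no promise of
$p$ is broken in $p\cup q$. By symmetry no promise of $q$ is broken
either. Hence $p\cup q$ is a condition.
\qed

\begin{lemma}\label{extend}
Let $p\in\poset$, and let $n$ exceed the integer in each sentence of $p$.
Then each of the following is a condition:
\begin{enumerate}
\item[(a)] $p\cup\{\sent{n\in a_\alpha}\}$,
\item[(b)] $p\cup\{\sent{a_\alpha\cap a_\beta\subseteq n}\}$, if
 $\alpha\neq\beta$,
\item[(c)] $p\cup\{\sent{a_\alpha\cap b_\xi\cap E_\alpha\subseteq n}\}$,
 if $p$ includes a member of $W^\xi_\alpha$,
\item[(d)] $p\cup\{\sent{n\in a_\alpha},\sent{n\in b_\xi}\}$, if $p$
 contains no $(\alpha,\xi)$-promise.
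\end{enumerate}
\end{lemma}
\proof
No fact of $p$ concerns an integer $\geq n$. So the new promises in (b)
and (c) are not broken, and the new facts in (a) and (d) can break a
promise only by acting together, that is, only in (d) and only if it is an
$(\alpha,\xi)$-promise. In (c) the hypothesis gives $(*)$.
\qed

\bigskip
Let $G$ be $\poset$-generic over $M$. From now on $a_\alpha$ also denotes
the set of $n$ such that $\sent{n\in a_\alpha}\in\bigcup G$, as well as
the canonical name for this set, and likewise for $b_\xi$. Since
$\bigcup G$ is consistent, all of its promises are true. By (a), (b) and
genericity, the $a_\alpha$ are infinite and have pairwise finite
intersections. By Lemma \ref{ccc} cardinals are preserved, so
$$\mad=\{a_\alpha:\alpha<\omega_1\}$$
is an uncountable almost disjoint family in $M[G]$.

By an \emph{antichain for} a statement of the forcing language we mean a
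maximal antichain, chosen in $M$, in the set of conditions which force
that statement. It is countable in $M$, and $G$ meets it iff the statement
holds in $M[G]$.

\begin{center}
The family is a Q-set
\end{center}

Let $Y\subseteq\omega_1$ be in $M[G]$, with name $\dot Y$. In $M$ choose
for each $\alpha$ an antichain for $\alpha\in\dot Y$. This sequence of
antichains is on our list, say as
$\langle W^\xi_\alpha:\alpha<\omega_1\rangle$. Put
$$H=\{x\subseteq\omega: x\cap b_\xi
\mbox{ has infinitely many elements of each parity}\}.$$
This is a $G_\delta$ set, since for each $k$ and each parity it is an open
requirement on $x$ that $x\cap b_\xi$ have an element above $k$ of that
parity.

\bigskip\noindent
{\bf Claim}. $a_\alpha\in H$ iff $\alpha\notin Y$.

Proof: If $\alpha\in Y$, there is $w\in G\cap W^\xi_\alpha$. By (c), the
conditions containing an $(\alpha,\xi)$-promise are dense below $w$. So
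$a_\alpha\cap b_\xi\cap E_\alpha$ is finite and $a_\alpha\notin H$.

If $\alpha\notin Y$, then no $p\in G$ contains an $(\alpha,\xi)$-promise.
Otherwise by $(*)$ it would extend a member of the antichain
$W^\xi_\alpha$, and that member would be in $G$. But by (d), given $k$ and
a parity, densely many conditions either contain an $(\alpha,\xi)$-promise
or put some $n>k$ of that parity into both $a_\alpha$ and $b_\xi$. So
$a_\alpha\in H$. This proves the Claim.

\bigskip
Since $Y$ was arbitrary, every subset of $\mad$ is relatively $G_\delta$.

\begin{center}
The family is maximal
\end{center}

Suppose that $c=\tau^G$ is an infinite subset of $\omega$ almost disjoint
from every member of $\mad$. In $M$ choose for each $n$ an antichain $C_n$
for $n\in\tau$. The conditions in $\bigcup_n C_n$ mention only countably
many letters, so there are both even and odd $\alpha$ for which they do
not mention $a_\alpha$. Fix such an $\alpha$, choosing its parity so that
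$c\setminus E_\alpha$ is infinite. Take $p\in G$ and $m<\omega$ with
$$p\forces\tau\cap a_\alpha\subseteq m.$$
Only finitely many $a_\beta$ are mentioned in $p$, and each has finite
intersection with $c$. So there is $n\in c\setminus E_\alpha$ which is at
least $m$ and belongs to none of them. Take $q\in G\cap C_n$ and put
$$r=p\cup q\cup\{\sent{n\in a_\alpha}\}.$$

We check that $r$ is a condition. Since $p,q\in G$, their union is a
condition. A promise broken in $r$ must therefore be broken using the new
fact. So it mentions $a_\alpha$, and hence it comes from $p$. It is not an
$(\alpha,\xi)$-promise, because $n\notin E_\alpha$. Nor is it a promise
about $a_\alpha$ and some other $a_\beta$, because then $n\notin a_\beta$,
so the fact $\sent{n\in a_\beta}$ is in neither $p$ nor $q$.

Thus $r$ is an extension of $p$ which forces $n\in\tau\cap a_\alpha$. As
$n\geq m$, this contradicts the choice of $p$. So $\mad$ is a MAD Q-set in
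$M[G]$.
\qed

\bigskip
Remark. The sets $E_\alpha$ cannot be left out. Without them we would get
a set $b$ which has infinite intersection with $a_\alpha$ exactly when
$\alpha<\omega$. Choosing $k_n\in (b\cap a_n)\setminus\bigcup_{i<n}a_i$
would then give an infinite set $\{k_n:n<\omega\}$ almost disjoint from
every member of $\mad$. Miller \cite{miller} points out a similar
obstruction for the usual Q-set forcing.

\bigskip
Remark. The proof uses nothing about $\omega_1$ except that it is
uncountable. Replacing it by any uncountable cardinal $\lambda$, and
taking $\kappa=2^\lambda$, we see that every ground model has a ccc
extension containing a MAD Q-set of size $\lambda$.

\begin{thebibliography}{9}

\bibitem{brendle} J. Brendle, Q, arXiv:1611.08152.

\bibitem{FM} W. G. Fleissner and A. W. Miller, On $Q$ sets,
Proc. Amer. Math. Soc. 78 (1980), 280--284.

\bibitem{hechler} S. H. Hechler, Short complete nested sequences in
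$\beta N\setminus N$ and small maximal almost-disjoint families,
General Topology and Appl. 2 (1972), 139--149.

\bibitem{JS} R. B. Jensen and R. M. Solovay, Some applications of almost
disjoint sets, in: Mathematical Logic and Foundations of Set Theory
(Jerusalem, 1968), North-Holland, 1970, 84--104.

\bibitem{kunen} K. Kunen, Set Theory: An Introduction to Independence
Proofs, North-Holland, 1980.

\bibitem{MS} D. A. Martin and R. M. Solovay, Internal Cohen extensions,
Ann. Math. Logic 2 (1970), 143--178.

\bibitem{miller} A. W. Miller, A MAD Q-set, Fund. Math. 178 (2003),
271--281; arXiv:math/0212335.

\bibitem{tornquist} A. T\"ornquist, $\Sigma^1_2$ and $\Pi^1_1$ mad
families, J. Symbolic Logic 78 (2013), 1181--1182; arXiv:1310.3250.

\end{thebibliography}

\end{document}
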